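# An elementary proof of the leaf superposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Crippa and LeFloch proved that a positively oriented integer rectifiable $n$-current in $\mathbb R^n\times\mathbb R$, with no boundary and finite mass on cylinders, is a sum without cancellation of finitely many ordered $BV$ graphs. We give a short proof of the full theorem. The only result it takes from geometric measure theory is the area formula for a linear projection. One translation inequality gives the integrability of the leaves, their bounded variation, and the additivity of mass.

## 1. The theorem

Write $z=(x,y)\in\mathbb R^n\times\mathbb R$ and $dx=dx_1\wedge\dots\wedge dx_n$. Let $B_R\subset\mathbb R^n$ be the open ball of radius $R$ about $0$, and let $C_R=B_R\times\mathbb R$.

An integer rectifiable $n$-current has the form $T=\tau\,\theta\,\mathcal H^n\llcorner M$. Here $M$ is a countably $\mathcal H^n$-rectifiable set, $\tau$ is a unit $n$-vector orienting its approximate tangent planes, and $\theta:M\to\{1,2,\dots\}$ is locally integrable. We take all three to be Borel. The mass measure of $T$ is denoted by $\|T\|$.

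For $u:\mathbb R^n\to\mathbb R$, let $\chi_u$ be the indicator function of the subgraph $\{y\le u(x)\}$. If $u\in BV_{\rm loc}(\mathbb R^n)$, its graph current $\mathbf i(u)$ is the suitably oriented boundary of the subgraph. The defining formula is recalled in Section 2.

**Theorem** (Ambrosio–Crippa–LeFloch [1, Theorem 1.1]). *Let $T$ be an integer rectifiable $n$-current in $\mathbb R^{n+1}$ such that*

$$
\partial T=0,\qquad T\llcorner dx\ge0,\qquad \|T\|(C_R)<\infty\quad\text{for all }R>0 .
$$

*Then there are a unique integer $N\ge0$ and functions $u_1\le\dots\le u_N$ in $BV_{\rm loc}(\mathbb R^n)$, unique up to null sets, such that*

$$
T=\sum_{j=1}^N\mathbf i(u_j).
$$

*Moreover, $\|T\|=\sum_{j=1}^N\|\mathbf i(u_j)\|$.*

### Previous work

The only proof of this statement that I know in the literature is the original one. It views the vertical slices of $T$ as a $BV$ map into a metric space, following [3], and computes the metric by Kantorovich duality. It then removes the leaves one at a time, and proves additivity of mass by blowing up sets of finite perimeter. The one-leaf case corresponds to the description of Cartesian currents of codimension one in [6, §4.2.4].

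Classical results suggest a second route. An integer rectifiable cycle of codimension one is a sum, with additive masses, of boundaries of nested sets of locally finite perimeter ([4, 4.5.17], [10, §27]). This is proved by filling the cycle, representing the filling by an integer-valued $BV$ function, and applying the coarea formula [5]. To reach the theorem, one must still show that only finitely many of the sets are nontrivial and that they are subgraphs of locally integrable functions. Miranda's theorem on subgraphs [9] then gives bounded variation. Level sets are used in a similar way for normal currents by Hardt and Pitts [7], and for compactly supported occupation measures by Korda and Ríos-Zertuche [8, Theorem 2.2].

### What is new

The contribution is a proof that needs the machinery of neither route.

| Task | Original proof | Classical route | This paper |
|---|---|---|---|
| Represent $T$ | induction, then a vanishing argument | codimension-one decomposition theorem | the computation (3) |
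| Show $u_j\in BV_{\rm loc}$ | metric-valued $BV$ maps, Kantorovich duality, Poincaré inequality, $BV$ compactness | an integrability argument and Miranda's theorem | inequality (4), for horizontal translations |
| Add the masses | De Giorgi's structure theorem | $BV$ coarea formula | inequality (4), averaged over directions |

Several ingredients are borrowed. The definition of the leaves, the argument that their number is constant, and the use of a vertical primitive as a test function come from [1]. Viewing leaves as level sets of a potential is the classical idea just described. The identity behind (4) is a discrete layer-cake formula, familiar from generalized coarea formulas [11], and averaging over directions goes back to Cauchy and Crofton. All these arguments are given in full below.

## 2. Preliminaries

**Currents as vector measures.** Let $\widehat{dx}_i$ be $(-1)^{n-i}$ times the form $dx$ with the factor $dx_i$ omitted. An $n$-current $T$ of locally finite mass in $\mathbb R^{n+1}$ is determined by the vector Radon measure $\mu=(\mu_1,\dots,\mu_n,\mu_y)$ given by

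$$
\int\varphi\,d\mu_i=-\langle T,\varphi\,\widehat{dx}_i\wedge dy\rangle,
\qquad
\int\varphi\,d\mu_y=\langle T,\varphi\,dx\rangle .
$$

These are the coordinates of $T$ in an orthonormal basis. Every $n$-vector in $\mathbb R^{n+1}$ is simple, so $\|T\|$ is the Euclidean total variation $|\mu|$. By definition [1, §2.4], $\mathbf i(u)$ is the current whose vector measure is $-D\chi_u$.

**The area formula.** The Jacobian of the projection $(x,y)\mapsto x$ on the plane oriented by $\tau$ is $|\langle\tau,dx\rangle|$. Put $M_x=\{y:(x,y)\in M\}$. The area formula on rectifiable sets ([2, Theorem 2.91], [10, §12]) says that, for every Borel $G:M\to[0,\infty]$,

$$
\int_M G\,|\langle\tau,dx\rangle|\,d\mathcal H^n=\int_{\mathbb R^n}\sum_{y\in M_x}G(x,y)\,dx,
\tag{A}
$$

and that the sum is a measurable function of $x$.

**Difference quotients.** Let $g\in L^1_{\rm loc}(\mathbb R^d)$, let $A$ be open, and let $e$ be a unit vector. If the right side below is finite, then $\partial_e g$ is a measure on $A$ and

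$$
|\partial_eg|(A)\le\liminf_{t\downarrow0}\frac1t\int_A|g(z+te)-g(z)|\,dz .
\tag{D}
$$

Indeed, for $\psi\in C_c^\infty(A)$, a change of variables gives

$$
-\int g\,\partial_e\psi\,dz=\lim_{t\downarrow0}\int\psi(z)\,\frac{g(z+te)-g(z)}t\,dz,
$$

and the Riesz representation theorem applies.

## 3. Proof of the theorem

Let $\mu$ be the vector measure of $T$. Since

$$
d(\varphi\,\widehat{dx}_i)=(-1)^{n-1}\big(\partial_i\varphi\,dx+\partial_y\varphi\,\widehat{dx}_i\wedge dy\big),
$$

the hypothesis $\partial T=0$ gives

$$
\int\nabla\varphi\,d\mu_y=\int\partial_y\varphi\,d\mu
\tag{1}
$$

for $\varphi\in C_c^\infty(\mathbb R^{n+1})$. Here $\nabla$ is the full gradient, and the last component of (1) is trivial.

Identity (1) also holds for every bounded smooth $\varphi$ that has bounded gradient and vanishes outside some $C_R$. To see this, apply it to $\varphi(x,y)\eta(y/k)$, where $\eta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$, and let $k\to\infty$. Dominated convergence applies because $|\mu|$ is finite on cylinders.

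### Step 1. The leaves

The measure $\mu_y=\theta\langle\tau,dx\rangle\,\mathcal H^n\llcorner M$ is nonnegative by hypothesis. So (A) gives

$$
\int g\,d\mu_y=\int_{\mathbb R^n}\sum_{y\in M_x}\theta(x,y)\,g(x,y)\,dx
\tag{2}
$$

for Borel $g\ge0$, and hence for $\mu_y$-integrable Borel $g$.

In particular, $N(x)=\sum_{y\in M_x}\theta(x,y)$ satisfies $\int_{B_R}N\,dx=\mu_y(C_R)<\infty$. Taking $\varphi=\varphi(x)\in C_c^\infty(\mathbb R^n)$ in (1) gives $\int N\,\nabla\varphi\,dx=0$. Thus $N(x)$ is almost everywhere equal to a constant integer $N\ge0$.

Where $N(x)=N$, list the points of $M_x$, each repeated $\theta$ times, as

$$
u_1(x)\le\dots\le u_N(x).
$$

On the remaining null set, put all $u_j=0$. The $u_j$ are real-valued. They are measurable because, off that null set, $u_j(x)\le t$ if and only if $\sum_{y\in M_x,\,y\le t}\theta(x,y)\ge j$. Set

$$
\chi_j=\chi_{u_j},\qquad f=\chi_1+\dots+\chi_N .
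$$

### Step 2. The identity $\mu=-Df$

Given $\psi\in C_c^\infty(\mathbb R^{n+1})$, let $\varphi(x,y)=\int_{-\infty}^y\psi(x,s)\,ds$. This function is admissible in (1), and $\nabla\varphi(x,y)=\int_{-\infty}^y\nabla\psi(x,s)\,ds$. Using Fubini's theorem, then (2), then (1), we get

$$
\int f\,\nabla\psi\,dz
=\sum_{j=1}^N\int(\nabla\varphi)(x,u_j(x))\,dx
=\int\nabla\varphi\,d\mu_y
=\int\psi\,d\mu .
\tag{3}
$$

That is, $\mu=-Df$.

### Step 3. The translation inequality

*If $A\subset U\subset\mathbb R^{n+1}$ are open and $h\in\mathbb R^{n+1}$ satisfies $|h|<\operatorname{dist}(A,U^c)$, then*

$$
\sum_{j=1}^N\int_A|\chi_j(z+h)-\chi_j(z)|\,dz\;\le\;|h\cdot\mu|(U).
\tag{4}
$$

The subgraphs are nested, so no two of the numbers $\chi_j(z+h)-\chi_j(z)$ have opposite signs. The left side of (4) therefore equals $\int_A|f(z+h)-f(z)|\,dz$.

Let $f_\varepsilon=f*\rho_\varepsilon$ be a standard mollification, with $|h|+\varepsilon<\operatorname{dist}(A,U^c)$. By Step 2, $h\cdot\nabla f_\varepsilon=-(h\cdot\mu)*\rho_\varepsilon$. Hence

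$$
\int_A|f_\varepsilon(z+h)-f_\varepsilon(z)|\,dz
\le\int_0^1\!\!\int_{A+sh}|h\cdot\nabla f_\varepsilon|\,dz\,ds
\le|h\cdot\mu|(U).
$$

Since $f_\varepsilon\to f$ almost everywhere, Fatou's lemma gives (4).

### Step 4. The leaves are in $BV_{\rm loc}$

In (4), take $A=C_R$, $U=C_{3R}$ and $h=(\xi,0)$ with $|\xi|<2R$. Integrating first in $y$ gives

$$
\sum_{j=1}^N\int_{B_R}|u_j(x+\xi)-u_j(x)|\,dx\le|\xi|\,\|T\|(C_{3R}).
\tag{5}
$$

Integrating (5) over $\xi\in B_{2R}$ shows that

$$
\int_{B_R}\int_{B_R}|u_j(x')-u_j(x)|\,dx'\,dx<\infty .
$$

So the inner integral is finite for some $x$. As $u_j(x)$ is a real number, $u_j\in L^1(B_R)$. Since $R$ is arbitrary, (5) and (D) now give $u_j\in BV_{\rm loc}(\mathbb R^n)$.

The identity $\mu=-\sum_jD\chi_j$ of Step 2 therefore says that $T=\sum_j\mathbf i(u_j)$.

### Step 5. The masses add

Let $A\Subset U$ be bounded open sets and let $e\in S^n$. Take $h=te$ in (4), divide by $t$, and let $t\downarrow0$. By (D), each $D\chi_j$ is a Radon measure, and

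$$
\sum_{j=1}^N|e\cdot D\chi_j|(A)\le|e\cdot\mu|(U).
\tag{6}
$$

By rotation invariance, $c=\int_{S^n}|e\cdot\nu|\,de>0$ is the same for all unit vectors $\nu$. So every vector measure $\lambda$, written as $\lambda=\nu|\lambda|$ with $|\nu|=1$, satisfies

$$
\int_{S^n}|e\cdot\lambda|(A)\,de=\int_A\int_{S^n}|e\cdot\nu|\,de\,d|\lambda|=c\,|\lambda|(A).
$$

Integrating (6) over $e$ and letting $A\uparrow U$ thus gives $\sum_j|D\chi_j|(U)\le|\mu|(U)$. The reverse inequality is the triangle inequality. Radon measures that agree on bounded open sets are equal, so $\|T\|=\sum_j\|\mathbf i(u_j)\|$.

### Step 6. Uniqueness

Suppose also that $T=\sum_{j=1}^{N'}\mathbf i(v_j)$ with $v_1\le\dots\le v_{N'}$ in $BV_{\rm loc}(\mathbb R^n)$. Put $\tilde f=\sum_j\chi_{v_j}$. Then $D\tilde f=-\mu=Df$, so $f-\tilde f$ is almost everywhere constant.

On almost every vertical line, both functions vanish for large $y$, so the constant is $0$. For very negative $y$ they equal $N$ and $N'$, so $N=N'$. Finally, by the ordering, the subgraphs of $u_j$ and $v_j$ both coincide with $\{f\ge N-j+1\}$ up to null sets. Hence $u_j=v_j$ almost everywhere. $\qquad\blacksquare$
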